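\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The cost of finding and sampling particles at sublinear distances from the tip in branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Run a branching Brownian motion up to time $t$, and let $\cN(t,x)$ be the set of particles to the right of $m_t-x$, where $m_t=\sqrt2t-\frac{3}{2\sqrt2}\log t$. We determine how much of the process an adaptive algorithm has to examine in order to produce an element of this set. Whenever $x\to\infty$ and $x=o(t)$, the optimal cost is $te^{(1+o(1))A}$, with $A=\pi\sqrt{t/(\sqrt2x)}$. For $x\gg\sqrt t$ it is asymptotic to a constant times $tA^{-3}e^{A}$, and at linear distances we give an exact formula. In these two cases a greedy algorithm is asymptotically optimal. Sampling uniformly from $\cN(t,x)$ is much harder. For $x\gg\sqrt t$ the logarithm of its cost is asymptotic to $\frac{t}{\sqrt2x}\log(x^2/t)$. For $x=O(\sqrt t)$ the best total variation error at cost $e^{a\sqrt{2t}}$ has a non-degenerate limit, expressed through a Bessel bridge.
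\end{abstract}

\section{Introduction and results}
\subsection{Introduction}

In branching Brownian motion (BBM), particles move on the line as independent standard Brownian motions and split in two at rate one. We start from one particle at the origin. We write $\cN_t$ for the population at time $t$, $X_u(s)$ for the position at time $s\le t$ of the ancestor of $u\in\cN_t$, and $(\cF_t)$ for the natural filtration.

The largest position $M_t$ lies within a tight distance of $m_t=\sqrt2t-\frac3{2\sqrt2}\log t$ \cite{Bramson}. Its limit law involves the almost sure limit $Z_\infty>0$ of the derivative martingale \cite{LS}
\[
Z_t=\sum_{u\in\cN_t}\big(\sqrt2t-X_u(t)\big)e^{\sqrt2X_u(t)-2t}.
\]
The same variable governs the region behind the tip. Let
\[
\cN(t,x)=\{u\in\cN_t:X_u(t)\ge m_t-x\},\qquad N(t,x)=\#\cN(t,x).
\]
Flath \cite{Flath} proved that, if $x\to\infty$ and $x=o(t)$, then
\begin{equation}\label{eq:flath}
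\frac{N(t,x)}{f(t,x)}\xrightarrow[t\to\infty]{\Prob}Z_\infty,
\qquad\text{where } f(t,x)=\pi^{-1/2}x\,e^{xm_t/t-x^2/(2t)}.
\end{equation}
He also found the limiting overlap of two particles sampled uniformly from $\cN(t,x)$.

By \eqref{eq:flath}, the size of $\cN(t,x)$ can be predicted to any given relative accuracy from a bounded initial portion of the tree. This gives no way to locate its elements. How much of the tree must be examined to exhibit one of them, or to sample one uniformly? The first question is the problem of searching for a nearly optimal path in a random tree, which goes back to Karp and Pearl \cite{KP}, Aldous \cite{Aldous92,Aldous98} and Pemantle \cite{Pemantle}. The second is the near-critical case of the sampling problem for hierarchical spin glasses \cite{ABM,HM}. We answer both for BBM, at every diverging sublinear distance from the tip.

\subsection{Main results}

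We view the genealogy as a continuous tree. A point of this tree is a particle together with a time at which it is alive, called the \emph{height} of the point.

Fix a horizon $t$. A \emph{search} maintains a finite list of points, its \emph{leaves}, which initially consists of the root. In one \emph{move}, it selects a leaf of height less than $t$ and follows the corresponding particle up to a stopping time, which may exceed neither $t$ nor the death time of the particle. The leaf is then replaced by the point reached, or by the two children if the particle has died. The choice of the leaf and of the stopping rule may depend on everything seen so far and on independent randomness.

The \emph{cost} is the total duration of the trajectories that have been followed. Since particles split at rate one, it is also the compensator of the number of branching events seen. We only require that finitely many moves are made within any bounded cost. A particle $u\in\cN_t$ is \emph{revealed} when its point of height $t$ becomes a leaf. For $\alpha\in(0,1)$, let $\cC_\alpha(t,x)$ be the infimum of those $B$ for which some search reveals an element of $\cN(t,x)$ within cost $B$ with probability at least $\alpha$. Put
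\[
A=A(t,x)=\pi\sqrt{\frac{t}{\sqrt2\,x}}.
\]
Throughout, $x=x_t$ is deterministic and limits are taken as $t\to\infty$.

\begin{theorem}\label{th:log}
Suppose that $x\to\infty$ and $x=o(t)$. Then, for every $\alpha\in(0,1)$,
\[
\log\frac{\cC_\alpha(t,x)}{t}\sim A(t,x).
\]
\end{theorem}

Further from the tip we determine the cost itself. For $\mu<\sqrt2$ and $z\ge0$, let $\omega_\mu(z)$ be the survival probability of BBM with drift $-\mu$, started at $z$ and killed at $0$. Set
\[
\lambda(\mu)=\tfrac12\omega_\mu'(0),\qquad \mu_L=\sqrt{2-\pi^2/L^2}.
\]
By \cite[Theorem 3]{BBSsurv}, there is a constant $C_0\in(0,\infty)$ such that, as $L\to\infty$, for fixed $z>0$,
\begin{equation}\label{eq:BBS}
\omega_{\mu_L}(z)\sim C_0\,L\,e^{-\mu_L(L-z)}\sin(\pi z/L).
\end{equation}

\begin{theorem}\label{th:sharp}
Let $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] If $(m_t-x)/t\to v\in(0,\sqrt2)$, then
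\[
\frac{\cC_\alpha(t,x)}{t}\longrightarrow\kappa(v):=\max_{\mu<v}\frac{v-\mu}{\lambda(\mu)}.
\]
\item[(ii)] If $x/\sqrt t\to\infty$ and $x=o(t)$, then
\[
\cC_\alpha(t,x)\sim\frac{2\sqrt2\,\pi}{e\,C_0}\;\frac{t\,e^{A}}{A^3}.
\]
\end{enumerate}
In both cases the optimal cost is approached by the greedy searches of Section \ref{sec:main}, which extend the leaf with the largest value of $(\text{position})-\mu\cdot(\text{height})$ for a suitable slope $\mu$.
\end{theorem}

We turn to sampling. A \emph{sampler with budget $B$} is a search of cost at most $B$ which outputs either a revealed particle or a failure symbol. Its \emph{error} is the expected total variation distance between the conditional law of its output given the BBM and the uniform law on $\cN(t,x)$. The distance is taken to be $1$ if this set is empty. Let $\cE(t,x,B)$ be the infimum of the error over all samplers with budget $B$.

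For $\ell\ge0$, let $\mathbf e_\ell$ be a three-dimensional Bessel bridge from $0$ to $\ell$ of duration one, and let
\[
\cD_\ell=\max_{0\le r\le s\le1}\big(\mathbf e_\ell(r)-\mathbf e_\ell(s)\big).
\]
In particular, $\cD_0$ is the maximum of a normalised Brownian excursion.

\begin{theorem}\label{th:sample}
Suppose that $x\to\infty$ and $x=o(t)$.
\begin{enumerate}
\item[(i)] If $x/\sqrt t\to\ell\in[0,\infty)$, then for every $a>0$ which is not an atom of $\cD_\ell$,
\[
\cE\big(t,x,e^{a\sqrt{2t}}\big)\longrightarrow\Prob(\cD_\ell>a).
\]
\item[(ii)] If $x/\sqrt t\to\infty$ and $H=\dfrac{t}{\sqrt2\,x}\log\dfrac{x^2}{t}$, then
\[
\cE\big(t,x,e^{aH}\big)\longrightarrow
\begin{cases}1&\text{if }0<a<1,\\0&\text{if }a>1.\end{cases}
\]
\end{enumerate}
\end{theorem}

The same estimates give the cost of reaching the tip itself.

\begin{theorem}\label{th:tip}
Let $a>0$. As $t\to\infty$ along the integers, the best probability with which a search of cost at most $e^{a\sqrt{2t}}$ outputs the rightmost particle of $\cN_t$ converges to $\Prob(\cD_0\le a)$.
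\end{theorem}

\subsection{Discussion and related work}

Counting, finding and sampling thus have three different costs. Approximate counting has bounded cost. Finding has polynomial cost exactly when $x$ is at least of order $t/(\log t)^2$. Sampling has polynomial cost at no diverging sublinear distance.

The following picture explains the exponents. Measure positions from the line $s\mapsto\sqrt2s$. A given particle has a descendant lying $h$ higher than itself with probability about $e^{-\sqrt2h}$. A search of cost $B$ therefore sees no trajectory that rises by much more than $(\log B)/\sqrt2$.
\begin{itemize}
\item To find a particle, one may look for the trajectory that rises least. Confining a trajectory to a tube of width $L$ has probability about $e^{-\pi^2t/(2L^2)}$. There are roughly $e^{\sqrt2x}$ candidates, and the two factors balance when $\sqrt2L=A$.
\item To sample, one must be able to produce a typical trajectory. This is a Bessel bridge hanging below the line, and it rises by much more than $A$.
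\end{itemize}
This picture gives only logarithmic asymptotics. Theorem \ref{th:sharp} rests instead on a function of the list of leaves whose drift can be computed exactly under every search.

For branching random walks, Karp and Pearl \cite{KP} showed that a path within $\varepsilon n$ of the optimum at depth $n$ can be found in linear time. For Bernoulli increments of mean less than $1/2$, Pemantle \cite{Pemantle} proved that $n\exp(c\varepsilon^{-1/2})$ steps are needed. Upper bounds of the same form come from \cite{Aldous98} and from the survival estimates of Gantert, Hu and Shi \cite{GHS}. These results concern a fixed $\varepsilon$, and they do not determine the cost per generation.

Beam search, which keeps the $N$ best particles, has been analysed in \cite{BG,Maillard,Mallein,LM}. In the ranges they cover, those analyses lead to the exponent $A$ for this particular algorithm. The factor $A^{-3}$ in Theorem \ref{th:sharp} corresponds to the term $3\log\log N$ in the front width predicted in \cite{BDMM}. To our knowledge, what is new here is the matching lower bound over all searches at all sublinear distances, and the exact asymptotics of Theorem \ref{th:sharp}.

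The closest antecedent of our method is Aldous \cite{Aldous92}. He computed the rate at which greedy search increases the best value found, with no constraint on the depth, in terms of a distributional fixed point. Our $\eta$ and $\lambda$ below are the Brownian versions of his fixed point and his rate. Our potential is also in the spirit of Weber's proof of the Gittins index theorem \cite{Weber}. We add two things: exponential potentials, which give bounds uniform up to criticality, and the variation of the slope $\mu$, which converts these bounds into statements at a prescribed height.

On the sampling side, Ho and Maillard \cite{HM} approximate the Gibbs measure of a branching random walk in linear time, in the sense of specific relative entropy, at each fixed high temperature. At low temperature they prove a lower bound of the form $e^{z\sqrt n}$. Lee and Wu \cite{LW} obtain polynomial algorithms in total variation at fixed high temperature. Theorem \ref{th:sample} treats, for level sets, the whole window between these two phases, with matching bounds.

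The idea that rare steep segments obstruct algorithms comes from \cite{Pemantle,ABM,HM}. Our sampler uses the classical Russian roulette of Monte Carlo methods, as in \cite{Grassberger}. Typical trajectories under near-critical Gibbs measures were described by Pain \cite{Pain}, and the Bessel bridge picture for $\cN(t,x)$ is discussed in \cite{Flath}. For other refinements of the static picture, see \cite{CHL,HLW,BCF}.

\subsection{A conjecture}

For $x=O(\sqrt t)$ we obtain only the logarithm of $\cC_\alpha$. The reason is that changing the cost by a constant factor moves the attainable position by an amount of order $t/A^3$, while our estimates lose an additive term of order $A$. We expect that this loss can be avoided as long as $t/A^3$ is polynomially large.

\begin{conjecture}
The equivalence in Theorem \ref{th:sharp}(ii) holds whenever $x=o(t)$ and $x\ge t^{1/3+\varepsilon}$ for some $\varepsilon>0$.
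\end{conjecture}

\section{Proof of the main results}\label{sec:main}

We state seven intermediate propositions and deduce the theorems from them. The propositions are proved in Section \ref{sec:proofs}, using the tools collected in Section \ref{sec:tools}. The letters $c$ and $C$ denote positive constants that may change from line to line.

Fix $\mu<\sqrt2$. The \emph{score} of a leaf with height $s$ and position $X$ is $X-\mu s$. Let $z_\mu^*(\tau)$ be the largest score among the leaves at the moment when the cost equals $\tau$. Let $\eta\le0$ be a random variable with
\[
\Prob(\eta>-z)=\omega_\mu(z)\quad(z\ge0),\qquad\text{and put}\qquad k_\mu(\theta)=\E[e^{\theta\eta}].
\]
The first proposition says that no search increases its score at a rate much above $\lambda(\mu)$.

\begin{proposition}\label{pr:envelope}
For every search, every $\mu<\sqrt2$ and all $\theta,h>0$,
\[
\Prob\Big(\exists\tau:\ z^*_\mu(\tau)\ge\frac{\lambda(\mu)}{k_\mu(\theta)}\,\tau+h\Big)\le e^{-\theta h}.
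\]
\end{proposition}

For $\delta\in(0,1)$, the \emph{greedy search with parameters $(\mu,\delta)$} is defined as follows. At each move it selects a leaf of largest score. If there are $n$ leaves, it follows the selected particle until this particle dies, reaches height $t$, or has lost $\min\{1,\omega_\mu^{-1}(\delta/n)\}$ in score. The search stops as soon as a leaf reaches height $t$. This happens at finite cost, because the tree below height $t$ has finite length. The score of the leaf being followed is always at least $z^*_\mu-1$.

\begin{proposition}\label{pr:greedy}
For the greedy search with parameters $(\mu,\delta)$, and all $0<\theta\le\frac14$ and $h>0$,
\[
\Prob\Big(\exists\tau:\ z^*_\mu(\tau)\le\frac{(1-\delta)\lambda(\mu)}{k_\mu(-\theta)}\,\tau-h\Big)\le k_\mu(-\theta)\,e^{-\theta h}.
\]
\end{proposition}

In both statements, $\tau$ ranges over the duration of the search. Next, put $Y_u(s)=X_u(s)-\sqrt2s$, and define the \emph{rise} of $u\in\cN_t$ by
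\[
\cR(u)=\max_{0\le r\le s\le t}\big(Y_u(s)-Y_u(r)\big).
\]

\begin{proposition}\label{pr:rise}
The probability that a search reveals, within cost $B$, a particle $u$ with $\cR(u)\ge h$ is at most $2(1+2B)e^{-\sqrt2h}$.
\end{proposition}

The next two propositions are used for Theorem \ref{th:log} near the tip.

\begin{proposition}\label{pr:dive}
Suppose that $x\to\infty$ and $x\le(\log t)^2$, and let $\delta\in(0,\frac12)$. With probability tending to one, every $u\in\cN(t,x)$ satisfies $\sqrt2\,\cR(u)\ge(1-2\delta)A$.
\end{proposition}

\begin{proposition}\label{pr:tube}
For $D$ large and $T\ge D^2$, there is a search with horizon $T$ and expected cost at most $CTD^3e^{\sqrt2D}$ which, with probability at least $c/(1+TD^{-3})$, reveals a particle $u\in\cN_T$ with
\[
X_u(T)\ge m_T-(1+o(1))\frac{\pi^2T}{2\sqrt2D^2}.
\]
Here $o(1)\to0$ as $D\to\infty$, uniformly in $T$.
\end{proposition}

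The last two propositions concern sampling. Given the BBM, let $U$ be uniform on $\cN(t,x)$. We set $\cR(U)=\infty$ if this set is empty.

\begin{proposition}\label{pr:roulette}
Suppose that $x\to\infty$ and $x=o(t)$. Then, uniformly in $h\ge0$,
\[
\cE\big(t,x,t^7e^{\sqrt2h}\big)\le\Prob(\cR(U)>h)+o(1).
\]
\end{proposition}

\begin{proposition}\label{pr:typical}
Suppose that $x\to\infty$ and $x=o(t)$. If $x/\sqrt t\to\ell<\infty$, then $\cR(U)/\sqrt t$ converges in law to $\cD_\ell$. If $x/\sqrt t\to\infty$, then $\sqrt2\,\cR(U)/H\to1$ in probability.
\end{proposition}

We begin with Theorem \ref{th:sharp}, since it covers part of the range of Theorem \ref{th:log}.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Put $v_t=(m_t-x)/t$. We treat the two cases together. We choose positive numbers $\Delta_t,\lambda_t,\theta_t$, an open interval $I$, a positive $C^1$ function $g$ on $I$, and slopes $\mu_t(r)$, in such a way that $\theta_t\to0$, $\theta_t\Delta_tt\to\infty$ and, for each $r\in I$,
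\begin{equation}\label{eq:scaling}
\frac{v_t-\mu_t(r)}{\Delta_t}\to r,\qquad
\frac{\lambda(\mu_t(r))}{\lambda_t}\to g(r),\qquad
k_{\mu_t(r)}(\pm\theta_t)\to1.
\end{equation}

In case (i), take $\Delta_t=\lambda_t=1$, $\theta_t=t^{-1/2}$, $I=(v-\sqrt2,\infty)$, $\mu_t(r)=v-r$ and $g(r)=\lambda(v-r)$.

In case (ii), define $L$ by $\mu_L=v_t$. Then $L\asymp\sqrt{t/x}$, so $L\to\infty$ and $L^2/\sqrt t\to0$. Take $I=\mathbb R$, $g(r)=e^r$ and
\[
\mu_t(r)=\mu_{L-r/\sqrt2},\qquad\Delta_t=\frac{\pi^2}{2L^3},\qquad
\lambda_t=\frac{\pi C_0}2e^{-\sqrt2L},\qquad\theta_t=\frac L{\sqrt t}.
\]
In both cases \eqref{eq:scaling} follows from Lemma \ref{le:wave}, using $\mathrm d\mu_L/\mathrm dL=\pi^2/(L^3\mu_L)$ in the second.

Let $\Gamma(\rho)=\sup_{r\in I}(r+\rho)/g(r)$. This equals $\kappa(v+\rho)$ in case (i) and $e^{\rho-1}$ in case (ii). For small $|\rho|$, the supremum is positive and attained, by Lemma \ref{le:wave}(c) in case (i). Being convex and finite near $0$, the function $\Gamma$ is continuous there. We shall prove that
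\begin{equation}\label{eq:goal}
\cC_\alpha(t,x)\sim\Gamma(0)\,\Delta_tt/\lambda_t.
\end{equation}

To a leaf with height $s$ and position $X$, present when the cost is $\tau$, we attach the rescaled variables
\[
\sigma=\frac st\in[0,1],\qquad\zeta=\frac{X-v_ts}{\Delta_tt},\qquad\gamma=\frac{\lambda_t\tau}{\Delta_tt}.
\]
The leaf is an element of $\cN(t,x)$ exactly when $\sigma=1$ and $\zeta\ge0$. Its score for the slope $\mu_t(r)$, divided by $\Delta_tt$, is $\zeta+r\sigma+o(1)$. Choose $h_t=o(\Delta_tt)$ with $\theta_th_t\to\infty$.

\emph{Lower bound.} Fix $r\in I$. By Proposition \ref{pr:envelope}, with probability tending to one, all leaves at all times satisfy
\begin{equation}\label{eq:upperenv}
\zeta+r\sigma\le g(r)\gamma+o(1)(1+\gamma).
\end{equation}
The term $o(1)$ is deterministic, and the estimate is uniform over searches. Revealing an element of $\cN(t,x)$ therefore requires $\gamma\ge r/g(r)-o(1)$. Optimising over $r$ gives the lower bound in \eqref{eq:goal}.

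\emph{Upper bound.} Fix a small $\rho>0$, and let $r_0$ maximise $(r+\rho)/g(r)$. The first-order condition gives
\begin{equation}\label{eq:foc}
\frac1{g'(r_0)}=\Gamma(\rho)>0,\qquad\frac{g(r_0)}{g'(r_0)}-r_0=\rho.
\end{equation}
Run the greedy search with parameters $(\mu_t(r_0),1/t)$, and consider its final leaf, for which $\sigma=1$. By Proposition \ref{pr:greedy}, with probability tending to one,
\begin{equation}\label{eq:lowerenv}
\zeta+r_0\ge g(r_0)\gamma-o(1)(1+\gamma).
\end{equation}
This leaf also satisfies \eqref{eq:upperenv} with $r=r_0\pm b$, for any fixed small $b>0$. Subtracting \eqref{eq:lowerenv} from these two inequalities, we get
\[
\big(g(r_0)-g(r_0-b)\big)\gamma-o(1)(1+\gamma)\le b\le\big(g(r_0+b)-g(r_0)\big)\gamma+o(1)(1+\gamma).
\]
The first inequality shows that $\gamma$ is bounded. Letting $t\to\infty$ and then $b\to0$, we find that $\gamma\to1/g'(r_0)=\Gamma(\rho)$ in probability. By \eqref{eq:foc} and \eqref{eq:lowerenv}, we then have $\zeta\ge\rho/2$ with probability tending to one, so the final leaf belongs to $\cN(t,x)$. Letting $\rho\to0$ proves \eqref{eq:goal}.

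In case (i), \eqref{eq:goal} is the claim. In case (ii) it reads $\cC_\alpha\sim\frac{\pi}{eC_0}\,tL^{-3}e^{\sqrt2L}$. With $\varepsilon=\sqrt2-v_t=(x+O(\log t))/t$, we have
\[
\sqrt2L=\frac{\sqrt2\,\pi}{\sqrt{2\sqrt2\varepsilon-\varepsilon^2}}
=A+O\Big(\sqrt\varepsilon+\frac{A\log t}x\Big)=A+o(1),
\]
which gives the stated form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:log}]
For $x\ge t^{2/3}$ the result follows from Theorem \ref{th:sharp}(ii). By passing to subsequences we may therefore assume $x\le t^{2/3}$. Then $A\ge ct^{1/6}$, so factors polynomial in $t$ are negligible. Put $L=A/\sqrt2$, so that
\begin{equation}\label{eq:L}
\frac{\pi^2t}{2\sqrt2L^2}=x,
\end{equation}
and fix a small $\delta>0$.

\emph{Lower bound.} Let $B=e^{(1-3\delta)A}$. If $x\le(\log t)^2$, Propositions \ref{pr:rise} and \ref{pr:dive} show that a search of cost $B$ succeeds with probability tending to zero.

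If $x\ge(\log t)^2$, take $\mu=\mu_{(1-\delta)L}$. By \eqref{eq:L}, $(\sqrt2-\mu)t\sim x/(1-\delta)^2$. Hence, for large $t$, every element of $\cN(t,x)$ has score at least $\delta x$. By Lemma \ref{le:wave}(d),
\[
\frac{\lambda(\mu)B}{k_\mu(\delta)}\le Ce^{-(1-\delta)A}\,e^{(1-3\delta)A}\,e^{\delta A}\to0.
\]
Proposition \ref{pr:envelope} with $\theta=\delta$ now bounds the probability of success by $e^{-\delta(\delta x-1)}$, which tends to zero.

\emph{Upper bound.} Explore the whole tree up to height $r=4\log x$. With probability tending to one, $\cN_r$ contains at least $e^{r/2}=x^2$ particles, all to the right of $-2r$. From each particle of $\cN_r$, run the search of Proposition \ref{pr:tube} with $T=t-r$ and $D=(1+\delta)L$. This is allowed because $D^2=o(t)$.

Since $tD^{-3}\le Cx^{3/2}t^{-1/2}\le Cx$, each trial succeeds with probability at least $c/x$. The trials are conditionally independent, so one of them succeeds with probability tending to one. By \eqref{eq:L}, for large $t$, the particle it reveals has position at least
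\[
-2r+m_{t-r}-\frac{(1+o(1))x}{(1+\delta)^2}\ge m_t-x.
\]
The expected total cost is at most $t^Ce^{(1+\delta)A}$. By Markov's inequality, the cost is at most $e^{(1+2\delta)A}$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sample}]
Test the total variation distance on the set of particles with rise larger than $h$. By Proposition \ref{pr:rise},
\begin{equation}\label{eq:samplelower}
\cE(t,x,B)\ge\Prob(\cR(U)>h)-2(1+2B)e^{-\sqrt2h}.
\end{equation}

In case (i), apply \eqref{eq:samplelower} with $h=(a+\delta)\sqrt t$ and Proposition \ref{pr:roulette} with $h=(a-\delta)\sqrt t$. Then use Proposition \ref{pr:typical} and let $\delta\to0$.

In case (ii), argue in the same way with $\sqrt2h=(a\pm\delta)H$. The factor $t^7$ is negligible because $H/\log t\to\infty$. Indeed, $H\ge t^{1/4}$ for large $t$ if $x\le t^{3/4}$, and $H\ge c(t/x)\log t$ otherwise.
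\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tip}]
Let $u^*$ be the rightmost particle. By Theorem \ref{th:chen}, both
\[
\frac1{\sqrt t}\max_{i\le j\le t}\big(Y_{u^*}(j)-Y_{u^*}(i)\big)
\qquad\text{and}\qquad
-\frac1{\sqrt t}\min_{j\le t}Y_{u^*}(j),
\]
with $i,j$ integers, converge in law to $\cD_0$, which has no atoms. The first quantity is at most $\cR(u^*)/\sqrt t$. Proposition \ref{pr:rise} with $h=(a+\delta)\sqrt t$ therefore bounds the probability of success by $\Prob(\cD_0\le a+\delta)+o(1)$.

Conversely, let $h=(a-\delta)\sqrt t$. At each integer height $j<t$, explore for one unit of time the full progeny of every leaf with $Y\ge-h$. Finally, output the best particle revealed. This search outputs $u^*$ whenever $\min_jY_{u^*}(j)\ge-h$. By \eqref{eq:manytoone} with $\beta=\sqrt2$, its expected cost is at most $Cte^{\sqrt2h}=o(e^{a\sqrt{2t}})$. We conclude by Markov's inequality, letting $\delta\to0$.
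\end{proof}

\section{Brownian estimates and other tools}\label{sec:tools}

Let $W$ be a standard Brownian motion. For $\beta\in\mathbb R$ and a functional $G\ge0$, the many-to-one lemma and Girsanov's theorem give
\begin{equation}\label{eq:manytoone}
\E\sum_{u\in\cN_t}e^{\beta X_u(t)-(1+\beta^2/2)t}\,G\big((X_u(s)-\beta s)_{s\le t}\big)=\E\big[G\big((W_s)_{s\le t}\big)\big].
\end{equation}
We also use the many-to-two lemma \cite{HR}. To take the expectation of a sum over ordered pairs of distinct particles, one integrates over their splitting time $s$ with weight $2\dd s$, sums over the particles alive at time $s$, and uses the independence of the two subtrees.

Doob's inequality for the martingale $\sum_ue^{\sqrt2Y_u(s)}$ gives
\begin{equation}\label{eq:doob}
\Prob\big(\exists s\ge0,\ u\in\cN_s:\ Y_u(s)\ge K\big)\le e^{-\sqrt2K}.
\end{equation}
We need three results from the literature in addition to \eqref{eq:flath}.

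\begin{lemma}[{\cite{Bramson}; see \cite[Corollary 10]{ABK}}]\label{le:tail}
For all large $s$ and all $z\le\sqrt s$,
\[
\Prob(M_s\ge m_s+z)\le C(1+z_+)e^{-\sqrt2z}.
\]
\end{lemma}

\begin{theorem}[{\cite[Proposition 2.2]{Flath}}]\label{th:loc}
Suppose that $x\to\infty$ and $x=o(t)$. Let $N^r(t,x)$ count the particles $u\in\cN(t,x)$ with $X_u(s)\le sm_t/t$ for all $s\in[r,t]$. Then, for every $\delta>0$,
\[
\lim_{r\to\infty}\limsup_{t\to\infty}\Prob\big(N(t,x)-N^r(t,x)>\delta f(t,x)\big)=0.
\]
\end{theorem}

\begin{theorem}[{\cite{Chen}, for BBM observed at integer times}]\label{th:chen}
Let $u^*$ be the rightmost particle of $\cN_t$. As $t\to\infty$ along the integers, the process $(-Y_{u^*}(\lfloor st\rfloor)/\sqrt t)_{s\in[0,1]}$ converges in law to a normalised Brownian excursion.
\end{theorem}

Let $q_s(z,z')$ be the transition density of $W$ killed outside $(0,D)$, and put $\bar q_s=e^{\pi^2s/(2D^2)}q_s$.

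\begin{lemma}\label{le:strip}
For all $s>0$ and $z,z'\in(0,D)$,
\[
\bar q_s(z,z')\le Czz'\big(s^{-3/2}+D^{-3}\big),\qquad\int_0^D\bar q_s(z,y)\dd y\le C.
\]
If $s\ge D^2$ and $z,z'\le D/2$, then also $\bar q_s(z,z')\ge czz'D^{-3}$.
\end{lemma}

\begin{proof}
For $s\le D^2$, we have $\bar q_s\le e^{\pi^2/2}q_s$, and $q_s$ is at most the density of $W$ killed at $0$ only, which is at most $Czz's^{-3/2}$. For $s\ge D^2$, the sine series and the inequality $|\sin ny|\le n|\sin y|$ show that $\bar q_s(z,z')$ lies between $\frac12$ and $\frac32$ times $\frac2D\sin\frac{\pi z}D\sin\frac{\pi z'}D$.
\end{proof}

The next lemma collects what we need about the survival probability $\omega=\omega_\mu$. By \cite[Theorems 1 and 13]{HHK}, for every $\mu<\sqrt2$ this function is non-decreasing, takes values in $(0,1)$ on $(0,\infty)$, and solves
\begin{equation}\label{eq:ode}
\tfrac12\omega''-\mu\omega'+\omega(1-\omega)=0,\qquad\omega(0)=0,\quad\omega(\infty)=1.
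\end{equation}

\begin{lemma}\label{le:wave}
\begin{enumerate}
\item[(a)] The functions $1-\omega$, $\omega'$ and $\omega''$ are $O(e^{-z/2})$ as $z\to\infty$, for each fixed $\mu$. The function $\lambda$ is positive and $C^1$ on $(-\infty,\sqrt2)$.
\item[(b)] We have $\omega'\ge\frac12\omega(1-\omega)$ on $[0,\infty)$.
\item[(c)] For $v\in(0,\sqrt2)$, the supremum of $(v-\mu)/\lambda(\mu)$ over $\mu<v$ is attained.
\item[(d)] As $L\to\infty$, $\lambda(\mu_L)\sim\frac{\pi C_0}2e^{-\sqrt2L}$. Moreover, $|\log k_{\mu_L}(\theta)|\le|\theta|(L+C)$ for all large $L$ and all $\theta\ge-\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The curve $(\omega,\omega')$ lies on the stable manifold of the saddle point $(1,0)$. The decay rate there is $\sqrt{\mu^2+2}-\mu>2-\sqrt2>\frac12$. We have $\omega'(0)>0$, since otherwise $\omega$ would vanish identically. The stable manifold depends smoothly on $\mu$ and crosses $\{\omega=0\}$ transversally, so $\lambda$ is $C^1$.

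(b) Let $p=\omega'-\frac12\omega(1-\omega)$. By \eqref{eq:ode},
\[
p'\le\big(2\sqrt2+\tfrac12\big)\omega'-2\omega(1-\omega).
\]
At a point $z>0$ where $p\le0$, this gives $p'\le(\sqrt2+\frac14-2)\,\omega(1-\omega)<0$. Then $p$ would be strictly decreasing from that point on, contradicting $p(\infty)=0$.

(c) Integrating \eqref{eq:ode} gives $\lambda(\mu)+\mu=\int_0^\infty\omega(1-\omega)$. For $\mu<0$, following a single line of descent shows that $1-\omega(z)\le e^{-2|\mu|z}$. Hence $|\mu|\le\lambda(\mu)\le|\mu|+1/(2|\mu|)$. The continuous function $(v-\mu)/\lambda(\mu)$ therefore tends to $1$ at $-\infty$ and exceeds $1$ for very negative $\mu$. It vanishes at $\mu=v$, so it attains its supremum.

(d) Take $\mu=\mu_L$. By \eqref{eq:BBS}, $\omega(1)\sim\pi C_0e^{\sqrt2}e^{-\sqrt2L}$, so $\omega\to0$ uniformly on $[0,1]$. The function $y=\omega/\omega'(0)$ solves the linear equation $\frac12y''-\mu_Ly'+(1-\omega)y=0$, with $y(0)=0$ and $y'(0)=1$. Thus $y(z)\to ze^{\sqrt2z}$ on $[0,1]$, and the first claim follows by taking $z=1$.

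By \cite[Theorem 1]{BBSsurv}, $\omega_{\mu_L}(L)$ converges to a positive limit. By (b), the logarithmic derivative of $\omega/(1-\omega)$ is at least $\frac12$. Consequently,
\[
\Prob(-\eta\ge L+z)=1-\omega(L+z)\le Ce^{-z/2}\qquad(z\ge0),
\]
uniformly in large $L$. This proves the second claim for $-\frac14\le\theta<0$. For $\theta>0$ it follows from $1\ge k_{\mu_L}(\theta)\ge e^{\theta\E\eta}$.
\end{proof}

Finally, for a path $d$, write $\cD(d)=\max_{r\le s}(d(r)-d(s))$.

\begin{lemma}\label{le:bessel}
Suppose that $x\to\infty$ and $x=o(t)$. Let $d$ be a three-dimensional Bessel bridge of duration $T\sim t$, from $y=O(1)$ to $z\sim x$. If $x/\sqrt t\to\ell<\infty$, then $\cD(d)/\sqrt t$ converges in law to $\cD_\ell$. If $x/\sqrt t\to\infty$, then $\sqrt2\,\cD(d)/H\to1$ in probability.
\end{lemma}

\begin{proof}
We can realise $d$ as the norm of a Brownian bridge in $\mathbb R^3$, from a point of norm $y$ to a random point of norm $z$. The first claim then follows from Brownian scaling and the continuity of $\cD$.

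For the second claim, multiply space by $x/t$ and time by $(x/t)^2$. The bridge now has duration $n\sim x^2/t\to\infty$, starts at $o(1)$ and ends at $(1+o(1))n$. We have to show that its value of $\cD$ is $(\frac12+o(1))\log n$ in probability.

On $[0,1]$, the bridge converges in law to the norm of a three-dimensional Brownian motion with unit drift. So its oscillation on $[0,1]$ is tight, and its value at time $1$ is tight in $(0,\infty)$. Given that this value is $a\in[\delta,1/\delta]$, the rest of the path is a one-dimensional Brownian bridge conditioned to stay positive. The conditioning event has probability $1-e^{-2a(1+o(1))}$, which is bounded below. It is therefore enough to treat the unconditioned bridge.

Up to a translation, that bridge can be written as $W_s+b_ns$, with a random $b_n\to1$ in probability. Since $\cD$ is non-increasing in the drift, it remains to check that, for fixed $b>0$,
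\[
\cD\big((W_s+bs)_{s\le n}\big)\sim\frac{\log n}{2b}\qquad\text{in probability}.
\]
The left side is the maximum on $[0,n]$ of a reflected Brownian motion with drift $-b$. Cut this process into cycles that go from $0$ to $1$ and back to $0$. The cycles are independent and identically distributed, with finite mean duration. Each exceeds $h>1$ with probability $(e^{2b}-1)/(e^{2bh}-1)$. The claim follows from the law of large numbers.
\end{proof}

\section{Proof of the intermediate propositions}\label{sec:proofs}

\subsection{Potentials of a search}

We use the cost $\tau$ as the time parameter of a search, and call the leaf being followed \emph{active}. By the strong Markov and branching properties, the following holds in the filtration of the search. The position of the active leaf is a Brownian motion, its height grows at unit speed, and it splits at rate one. The other leaves do not move. We may therefore apply It\^o's formula on each move. All the local supermartingales below are non-negative, so they are supermartingales.

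Fix $\mu$, write $\omega=\omega_\mu$ and $\lambda=\lambda(\mu)$, and extend $\omega$ by zero to $(-\infty,0)$. Let $z_1,\dots,z_n$ be the scores of the leaves and let $\eta_1,\dots,\eta_n$ be independent copies of $\eta$. For $\theta\ge-\frac14$, define
\[
F_\theta(z_1,\dots,z_n)=\E\big[e^{\theta G}\big],\qquad G=\max_{i\le n}(z_i+\eta_i),
\]
where the expectation is over the $\eta_i$ only. Initially $F_\theta=k_\mu(\theta)$. If $z^*=z_{i^*}$ is the largest score, then
\begin{equation}\label{eq:sandwich}
z^*+\eta_{i^*}\le G\le z^*.
\end{equation}

\begin{lemma}\label{le:drift}
Let $z$ be the score of the active leaf, and let $P(y)=\prod_j(1-\omega(z_j-y))$, where the product is over the other leaves. Then $F_\theta$ has drift $\theta\lambda e^{\theta z}P(z)$.
\end{lemma}

\begin{proof}
The distribution function of $G$ is $y\mapsto P(y)(1-\omega(z-y))$. Regard $F=F_\theta$ as a function of $z$. An integration by parts gives
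\[
F(z)-F(z')=\theta\int_{\mathbb R}e^{\theta y}P(y)\big(\omega(z-y)-\omega(z'-y)\big)\dd y.
\]
This integral and the following ones converge by Lemma \ref{le:wave}(a). Since $P$ is continuous, $F$ is $C^2$, and
\begin{align*}
F'(z)&=\theta\int_{-\infty}^ze^{\theta y}P(y)\,\omega'(z-y)\dd y,\\
F''(z)&=\theta e^{\theta z}P(z)\,\omega'(0)+\theta\int_{-\infty}^ze^{\theta y}P(y)\,\omega''(z-y)\dd y.
\end{align*}
When the active leaf splits, the distribution function of $G$ is multiplied by $1-\omega(z-y)$. So $F$ jumps by
\[
J=\theta\int_{-\infty}^ze^{\theta y}P(y)\,\omega(z-y)\big(1-\omega(z-y)\big)\dd y.
\]
The score $z$ is a Brownian motion with drift $-\mu$, so the drift of $F$ is $\frac12F''-\mu F'+J$. The three integrals cancel by \eqref{eq:ode}, and only the boundary term remains.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:envelope}]
Write $k=k_\mu(\theta)$. By \eqref{eq:sandwich}, $F_\theta\ge ke^{\theta z^*}$. By Lemma \ref{le:drift}, the drift of $F_\theta$ is at most $\theta\lambda e^{\theta z^*}\le\theta\lambda F_\theta/k$. Hence $e^{-\theta\lambda\tau/k}F_\theta$ is a supermartingale starting from $k$. On the event in the statement, it reaches $ke^{\theta h}$. The maximal inequality gives the result.
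\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:greedy}]
Write $k=k_\mu(-\theta)$. By \eqref{eq:sandwich},
\[
e^{-\theta z^*}\le F_{-\theta}\le ke^{-\theta z^*}.
\]
During a move of the greedy search with $n$ leaves, every other leaf satisfies $\omega(z_j-z)\le\delta/n$. Thus $P(z)\ge1-\delta$. Since $z\le z^*$, Lemma \ref{le:drift} shows that the drift of $F_{-\theta}$ is at most
\[
-\theta\lambda(1-\delta)e^{-\theta z^*}\le-\theta\lambda(1-\delta)F_{-\theta}/k.
\]
Hence $e^{\theta\lambda(1-\delta)\tau/k}F_{-\theta}$ is a supermartingale starting from $k$. On the event in the statement, it reaches $e^{\theta h}$, and the maximal inequality applies again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:rise}]
For each leaf $i$, let $R_i$ be its value of $Y$ minus the minimum of $Y$ along its ancestral line. For the active leaf, $R_i$ is a Brownian motion with drift $-\sqrt2$ reflected at $0$, and both children inherit its value. The function $\phi(r)=e^{\sqrt2r}-\sqrt2r$ satisfies
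\[
\phi'(0)=0,\qquad\tfrac12\phi''-\sqrt2\phi'+\phi=2-\sqrt2r\le2,\qquad\phi(r)\ge\tfrac12e^{\sqrt2r}.
\]
So $\sum_i\phi(R_i)+2(B-\tau)$ is a non-negative supermartingale for $\tau\le B$, starting from $1+2B$. If a particle with rise at least $h$ has been revealed, then some leaf has had $R_i\ge h$. At that moment the supermartingale was at least $\frac12e^{\sqrt2h}$.
\end{proof}

\subsection{Particles in a tube}

\begin{proof}[Proof of Proposition \ref{pr:dive}]
Let $L=A/\sqrt2$, $D=(1-\delta)L$ and $T=(1-\delta)t$. Note that $D=o(\sqrt t)$. Fix $K\ge1$, and call a particle of $\cN_T$ \emph{confined} if its trajectory $Y$ stays in $(-D,K)$ on $[0,T]$.

Consider a confined particle with $Y(T)=y$. It has a descendant in $\cN(t,x)$ if and only if the maximum of its subtree, after time $\delta t$, is at least $m_{\delta t}+z$, where
\[
z=-y-x+\tfrac3{2\sqrt2}\log\delta\le D.
\]
By Lemma \ref{le:tail}, this has conditional probability at most $C_\delta De^{\sqrt2x}e^{\sqrt2y}$.

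We sum this bound over confined particles, using \eqref{eq:manytoone} with $\beta=\sqrt2$ and then Lemma \ref{le:strip} in a strip of width $D+K$. The probability that some confined particle has a descendant in $\cN(t,x)$ is at most
\begin{align*}
C_\delta De^{\sqrt2x}\,\Prob\big(W_s\in(-D,K)\text{ for all }s\le T\big)
&\le C_\delta De^{\sqrt2x}\,\frac KD\,e^{-\pi^2T/(2(D+K)^2)}\\
&=C_\delta K\exp\Big(\sqrt2x-\frac{(1+o(1))\sqrt2x}{1-\delta}\Big).
\end{align*}
The last step uses \eqref{eq:L}, and the bound tends to zero.

By \eqref{eq:doob}, and since $K$ is arbitrary, it follows that with probability tending to one every $u\in\cN(t,x)$ satisfies $\min_sY_u(s)\le-D$. Such a particle ends at $Y_u(t)\ge-x-2\log t$. Its rise is therefore at least $D-x-2\log t=D-o(A)$.
\end{proof}

The next proof is a second moment computation in a strip, of the kind used in \cite{BBSgen}.

\begin{proof}[Proof of Proposition \ref{pr:tube}]
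Put $\nu=3(\log D)/T$, and define $\mu\in[1,\sqrt2]$ by $\mu^2=2-\pi^2/D^2-2\nu$. The \emph{depth} of a particle at time $s$ is $1+\mu s-X_u(s)$. The search follows each line of descent until it reaches height $T$ or its depth leaves $(0,D)$. Let $V$ be the number of revealed particles whose final depth is at most $1$.

Each particle counted by $V$ has position at least $\mu T$. Since $6\log D\le3\log T$ and $\sqrt2-\mu=O(D^{-2}\log D)$, we have
\[
\sqrt2T-\mu T=\frac{\pi^2T/D^2+6\log D}{\sqrt2+\mu}\le\frac3{2\sqrt2}\log T+(1+o(1))\frac{\pi^2T}{2\sqrt2D^2}.
\]
This is the required bound on the position.

Start from one particle at depth $z$. By \eqref{eq:manytoone}, the expected density of its descendants at depth $z'$ after time $s$, counting only those that stayed in the tube, is
\begin{equation}\label{eq:density}
e^{\nu s}e^{\mu(z'-z)}\bar q_s(z,z').
\end{equation}
As $e^{\nu T}=D^3$, Lemma \ref{le:strip} shows that the expected cost is at most $CTD^3e^{\sqrt2D}$, and that $c\le\E V\le C$.

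It remains to bound $\E V^2$. Let $j(s)=(1+s)^{-3/2}+D^{-3}$. Let $\psi_r(z)$ be the expected contribution to $V$ of a particle at depth $z$ at time $T-r$. We use \eqref{eq:density} and Lemma \ref{le:strip}, taking the integral bound for times less than $1$ and the pointwise bound otherwise. This gives
\[
\psi_r(z)\le Ce^{\nu r}(1+z)e^{-\mu z}j(r),\qquad
\int_0^D\bar q_s(1,z)(1+z)^2e^{-\mu z}\dd z\le Cj(s).
\]
By the many-to-two lemma,
\begin{align*}
\E V^2&=\E V+2\int_0^T\!\!\int_0^De^{\nu(T-r)}e^{\mu(z-1)}\bar q_{T-r}(1,z)\,\psi_r(z)^2\dd z\dd r\\
&\le C+CD^3\int_0^Tj(T-r)\,e^{\nu r}j(r)^2\dd r.
\end{align*}

For $r\ge T/2$, we have $e^{\nu r}j(r)^2\le CD^{-3}$, because $T\ge D^2$. This range contributes at most $C\int_0^Tj\le C(1+TD^{-3})$.

For $r\le T/2$, we have $D^3j(T-r)\le C$ and $e^{\nu r}\le D^{3/2}$. Moreover $e^{\nu r}\le e^3$ when $r\le T/\log D$. Hence
\[
\int_0^{T/2}e^{\nu r}j(r)^2\dd r\le C+CD^{3/2}\Big(\frac{\log D}T\Big)^2+CTD^{-9/2}\le C(1+TD^{-3}).
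\]
We conclude that $\Prob(V\ge1)\ge(\E V)^2/\E V^2\ge c/(1+TD^{-3})$.
\end{proof}

\subsection{Uniformly sampled particles}

In this subsection, $N=N(t,x)$ and $f=f(t,x)$.

\begin{proof}[Proof of Proposition \ref{pr:roulette}]
Let $v=(m_t-x)/t$, which lies in $(0,\sqrt2)$ for large $t$. Define
\[
w_u(s)=e^{vX_u(s)-(1+v^2/2)s}=e^{vY_u(s)-(\sqrt2-v)^2s/2}.
\]
By \eqref{eq:manytoone}, $\E\sum_{u\in\cN_s}w_u(s)=1$. We shall use two other properties of these weights. First,
\begin{equation}\label{eq:w1}
\cR(u)\le h\quad\Longrightarrow\quad w_u(s)\le e^{\sqrt2h}\min_{r\le s}w_u(r)\quad\text{for all }s\le t.
\end{equation}
Second, put $\Phi=e^{(1-v^2/2)t}$. Then $\Phi\sim\sqrt\pi\,t^{3/2}f/x$, so for large $t$,
\begin{equation}\label{eq:w2}
\mathbf 1_{\{u\in\cN(t,x)\}}\le\Phi\,w_u(t),\qquad\Phi\le t^{3/2}f.
\end{equation}

\emph{The sampler.} Let $M=t^5e^{\sqrt2h}$. We explore the tree with one restriction. Whenever the weight along a line of descent reaches one of the levels $2^{-i}/M$, $i\ge0$, for the first time, we toss a fair coin. On tails, we abandon that point and all its descendants.

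Let $J_u(s)$ be the number of levels reached by the line of $u$ up to time $s$. Given the BBM, the point $(u,s)$ is explored with probability $2^{-J_u(s)}$. By the definition of the levels,
\begin{equation}\label{eq:J}
2^{-J_u(s)}\le Mw_u(s),\qquad 2^{J_u(s)}-1\le\frac2{M\min_{r\le s}w_u(r)}.
\end{equation}
The first inequality shows that the expected cost is at most $Mt$. We declare failure if the cost reaches $Mt^2=t^7e^{\sqrt2h}$. This changes the error by at most $1/t$, so we ignore it from now on.

Let $\cS=\{u\in\cN(t,x):\cR(u)\le h\}$, and put
\[
\xi_u=2^{J_u(t)}\mathbf 1_{\{u\text{ is revealed}\}},\qquad\hat S=\sum_{u\in\cS}\xi_u.
\]
The sampler has seen the whole trajectory of each revealed particle, so it can compute $\hat S$. It outputs $u\in\cS$ with probability $\xi_u/\hat S$, and it fails if $\hat S=0$.

\emph{Concentration of $\hat S$.} Write $\E_X$ for the conditional expectation given the BBM. Then $\E_X[\xi_u]=1$ and $\E_X[\xi_u\xi_{u'}]=2^{J_u(Q)}$, where $Q$ is the splitting time of $u$ and $u'$, with $Q=t$ if $u=u'$. By \eqref{eq:w1}, \eqref{eq:w2} and \eqref{eq:J},
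\[
\E\big[(\hat S-\#\cS)^2\big]=\E\sum_{u,u'\in\cS}\big(2^{J_u(Q)}-1\big)
\le\frac{2e^{\sqrt2h}\Phi^2}M\;\E\sum_{u,u'\in\cN_t}\frac{w_u(t)w_{u'}(t)}{w_u(Q)}.
\]
In the last expectation, the diagonal terms contribute $1$. By the many-to-two lemma, the other terms contribute $2\int_0^t\E\sum_{u\in\cN_s}w_u(s)\dd s=2t$. Therefore
\begin{equation}\label{eq:var}
\E\big[(\hat S-\#\cS)^2\big]\le6f^2/t.
\end{equation}

\emph{The error.} Suppose $N>0$, and let $\pi(u)$ be the conditional probability of outputting $u$. For $u\in\cS$, we have
\[
\frac1N-\pi(u)=\E_X\Big[\xi_u\Big(\frac1N-\frac1{\hat S}\Big)\Big],
\]
where the integrand is zero if $\xi_u=0$. Summing positive parts over $u\in\cN(t,x)$, we find that the total variation distance is at most
\[
1-\frac{\#\cS}N+\E_X\Big[\Big(\frac{\hat S}N-1\Big)_+\Big]
\le1-\frac{\#\cS}N+\frac{\E_X|\hat S-\#\cS|}N.
\]
By \eqref{eq:var} and \eqref{eq:flath}, the last term tends to zero in probability, uniformly in $h$. Since the distance is at most $1$, taking expectations completes the proof.
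\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:typical}]
In the first case, set $a_t=\sqrt t$ and $\cD_*=\cD_\ell$. In the second, set $a_t=H/\sqrt2$ and $\cD_*=1$. In both cases $a_t/\log t\to\infty$. By the portmanteau theorem, it suffices to prove that, for each closed set $E\subset\mathbb R$,
\begin{equation}\label{eq:port}
\limsup_{t\to\infty}\Prob\big(\cR(U)/a_t\in E\big)\le\Prob(\cD_*\in E).
\end{equation}

Fix $r>0$. Let $N^r=N^r(t,x)$ be as in Theorem \ref{th:loc}, and let $N^r_E$ count those of its particles for which $\cR(u)/a_t\in E$. We first estimate $\E[N^r_E\mid\cF_r]$.

Put $d_u(s)=sm_t/t-X_u(s)$, and let $p\in\cN_r$ satisfy $y=d_p(r)>0$. Consider the descendants $u$ of $p$ for which $d_u$ stays positive on $[r,t]$. By \eqref{eq:manytoone} and the reflection principle, their expected density at $d_u(t)=z$ is, with $T=t-r$,
\[
e^{(1-m_t^2/(2t^2))T}\,e^{(z-y)m_t/t}\,\frac{2\sinh(yz/T)}{\sqrt{2\pi T}}\,e^{-(y^2+z^2)/(2T)}.
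\]
Moreover, under this intensity and given $z$, the path $d_u$ on $[r,t]$ is a three-dimensional Bessel bridge from $y$ to $z$.

Let $t\to\infty$ with $r$ and $\cF_r$ fixed, so that $y\to-Y_p(r)$. Since $x=o(t)$, the density is asymptotic to
\[
\sqrt{2/\pi}\;ye^{-\sqrt2y}\;z\,e^{zm_t/t-z^2/(2t)},
\]
uniformly in $0<z\le x$. Its integral over $(0,x]$ is asymptotic to $ye^{-\sqrt2y}f$, and the range $z<x-K$ carries a fraction at most $Ce^{-K}$ of this integral.

The rise $\cR(u)$ differs from $\cD(d_u|_{[r,t]})$ by at most $2\log t$ plus the oscillation of $Y_p$ on $[0,r]$. This difference is $o(a_t)$. Lemma \ref{le:bessel} therefore gives, almost surely,
\begin{equation}\label{eq:cond}
\limsup_{t\to\infty}\frac{\E[N^r_E\mid\cF_r]}f\le Z_r^+\,\Prob(\cD_*\in E),
\qquad Z_r^+=\sum_{p\in\cN_r}\big(-Y_p(r)\big)_+\,e^{\sqrt2Y_p(r)}.
\end{equation}
Since $M_r-\sqrt2r\to-\infty$ almost surely \cite{LS}, we have $Z_r^+=Z_r$ for all large $r$. Thus $Z_r^+\to Z_\infty$.

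Fix $\delta\in(0,1)$. Let $\Omega$ be the event that $N\ge(1-\delta)Z_r^+f>0$ and $N-N^r\le\delta N$. By \eqref{eq:flath} and Theorem \ref{th:loc}, $\limsup_{t}\Prob(\Omega^c)\to0$ as $r\to\infty$. By the conditional Jensen inequality,
\[
\Prob\big(\cR(U)/a_t\in E\big)\le\Prob(\Omega^c)+\delta+\E\bigg[1\wedge\frac{\E[N^r_E\mid\cF_r]}{(1-\delta)Z_r^+f}\,;\ Z_r^+>0\bigg].
\]
By \eqref{eq:cond} and Fatou's lemma, the upper limit of the last term as $t\to\infty$ is at most $\Prob(\cD_*\in E)/(1-\delta)$. Letting $r\to\infty$ and then $\delta\to0$ proves \eqref{eq:port}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} L.~Addario-Berry and P.~Maillard. The algorithmic hardness threshold for continuous random energy models. \emph{Math. Stat. Learn.} 2 (2019), 77--101.

\bibitem{Aldous92} D.~Aldous. Greedy search on the binary tree with random edge-weights. \emph{Combin. Probab. Comput.} 1 (1992), 281--293.

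\bibitem{Aldous98} D.~Aldous. A Metropolis-type optimization algorithm on the infinite tree. \emph{Algorithmica} 22 (1998), 388--412.

\bibitem{ABK} L.-P.~Arguin, A.~Bovier and N.~Kistler. Poissonian statistics in the extremal process of branching Brownian motion. \emph{Ann. Appl. Probab.} 22 (2012), 1693--1711.

\bibitem{BG} J.~B\'erard and J.-B.~Gou\'er\'e. Brunet--Derrida behavior of branching-selection particle systems on the line. \emph{Comm. Math. Phys.} 298 (2010), 323--342.

\bibitem{BBSsurv} J.~Berestycki, N.~Berestycki and J.~Schweinsberg. Survival of near-critical branching Brownian motion. \emph{J. Stat. Phys.} 143 (2011), 833--854. Numbering as in arXiv:1009.0406.

\bibitem{BBSgen} J.~Berestycki, N.~Berestycki and J.~Schweinsberg. The genealogy of branching Brownian motion with absorption. \emph{Ann. Probab.} 41 (2013), 527--618.

\bibitem{BCF} J.~Berestycki, L.~Chataignier and G.~Flath. Almost sure path localisation for the derivative martingale of branching Brownian motion. arXiv:2608.06263.

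\bibitem{Bramson} M.~Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44 (1983), no.~285.

\bibitem{BDMM} \'E.~Brunet, B.~Derrida, A.~H.~Mueller and S.~Munier. Phenomenological theory giving the full statistics of the position of fluctuating pulled fronts. \emph{Phys. Rev. E} 73 (2006), 056126.

\bibitem{Chen} X.~Chen. Scaling limit of the path leading to the leftmost particle in a branching random walk. \emph{Theory Probab. Appl.} 59 (2015), 567--589.

\bibitem{CHL} A.~Cortines, L.~Hartung and O.~Louidor. The structure of extreme level sets in branching Brownian motion. \emph{Ann. Probab.} 47 (2019), 2257--2302.

\bibitem{Flath} G.~Flath. The number of particles at sublinear distances from the tip in branching Brownian motion. arXiv:2504.20833.

\bibitem{GHS} N.~Gantert, Y.~Hu and Z.~Shi. Asymptotics for the survival probability in a killed branching random walk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 111--129.

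\bibitem{Grassberger} P.~Grassberger. Pruned-enriched Rosenbluth method: simulations of $\theta$ polymers of chain length up to $1\,000\,000$. \emph{Phys. Rev. E} 56 (1997), 3682--3693.

\bibitem{HHK} J.~W.~Harris, S.~C.~Harris and A.~E.~Kyprianou. Further probabilistic analysis of the Fisher--Kolmogorov--Petrovskii--Piscounov equation: one sided travelling-waves. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 42 (2006), 125--145.

\bibitem{HR} S.~C.~Harris and M.~I.~Roberts. The many-to-few lemma and multiple spines. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 226--242.

\bibitem{HLW} L.~Hartung, O.~Louidor and T.~Wu. On the growth of the extremal and cluster level sets in branching Brownian motion. arXiv:2405.17634.

\bibitem{HM} F.-H.~Ho and P.~Maillard. Efficient approximation of branching random walk Gibbs measures. \emph{Electron. J. Probab.} 27 (2022).

\bibitem{KP} R.~M.~Karp and J.~Pearl. Searching for an optimal path in a tree with random costs. \emph{Artificial Intelligence} 21 (1983), 99--116.

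\bibitem{LS} S.~P.~Lalley and T.~Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 15 (1987), 1052--1061.

\bibitem{LW} H.~Lee and Q.~Wu. Sampling from the continuous random energy model in total variation distance. Preprint, 2024.

\bibitem{LM} A.~Legrand and P.~Maillard. Time-inhomogeneous $N$-particle branching Brownian motion and the continuous random energy model. Preprint, 2024.

\bibitem{Maillard} P.~Maillard. Speed and fluctuations of $N$-particle branching Brownian motion with spatial selection. \emph{Probab. Theory Related Fields} 166 (2016), 1061--1173.

\bibitem{Mallein} B.~Mallein. Branching random walk with selection at critical rate. \emph{Bernoulli} 23 (2017), 1784--1821.

\bibitem{Pain} M.~Pain. The near-critical Gibbs measure of the branching random walk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 1622--1666.

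\bibitem{Pemantle} R.~Pemantle. Search cost for a nearly optimal path in a binary tree. \emph{Ann. Appl. Probab.} 19 (2009), 1273--1291.

\bibitem{Weber} R.~Weber. On the Gittins index for multiarmed bandits. \emph{Ann. Appl. Probab.} 2 (1992), 1024--1033.

\end{thebibliography}
\end{document}
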